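\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\vol}{vol}

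\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Algorithm}[Theorem]{Algorithm}
\numberwithin{equation}{section}

\begin{document}

\title{Brauer-Manin obstructions and class groups in subexponential time without GRH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a Las Vegas algorithm which finds the Brauer classes of order $2$ needed to compute the Brauer-Manin obstruction on a hyperelliptic curve, and proves that no others are needed. Without any unproved hypothesis, we show that it takes subexponential time for almost all curves, uniformly in the genus and in the size of the coefficients. In fixed genus this decides whether the $2$-torsion of the Brauer group gives an obstruction. The underlying result is an algorithm for class groups and unit groups of number fields of arbitrary degree. Its error probability is bounded unconditionally for every field, and its running time is subexponential for almost all defining polynomials. The analysis uses no $L$-functions and depends only on the number of prime ideals of small norm.
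\end{abstract}

\maketitle

\section{Introduction}

When a curve over a number field has no rational point, it is expected that a Brauer-Manin obstruction will prove this \cite{Poonen,Stoll}. Our subject is the cost of finding such a proof. Let $C:y^2=f(x)$ be a hyperelliptic curve over $\Q$, with $f$ irreducible of degree $n=2g+2$. Creutz and Srivastava \cite{CS} reduce the obstruction from $\Br(C)[2]$ to that from a subgroup $\Br_{\Upsilon,S}(C)$ attached to a finite set of places $S$. They compute it from a list of elements of the field $L=\Q[x]/(f)$, and any obstruction so found is unconditional. But the list comes from a class and unit group computation. The generalized Riemann hypothesis (GRH) is therefore still used twice: to know that the list is complete, and to expect that it can be produced in subexponential time. In \cite[Section 5.1]{CS} they raise the prospect of a Las Vegas algorithm based on randomly generated elements.

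We give such an algorithm and remove both uses of GRH. For every $C$ it returns Brauer classes which provably cut out $C(\A_\Q)^{\Br_{\Upsilon,S}(C)}$. Suppose that the coefficients of $f$ are integers bounded by $H$. Outside a set of polynomials whose proportion tends to $0$ as $n+H\to\infty$, the expected running time is polynomial in the size of $S$ and in
\begin{equation}\label{eq:time}
 \exp\bigl(\sigma^{1/2}(\log\sigma)^{12}\bigr),\qquad \sigma=n^{4/3}+n\log H\,.
\end{equation}
This is $\exp(s^{2/3+o(1)})$ at worst, where $s$ is the number of bits of $f$. In particular the result covers curves of large genus with small coefficients, as in the experiments of \cite{CS}. For fixed genus we decide whether $C(\A_\Q)^{\Br(C)[2]}$ is empty in expected time $\exp(O(\sqrt{\log H\log\log H}))$, again for almost all $f$. By a theorem of Bhargava \cite{Bhargava}, the outcome is a proof that $C(\Q)=\emptyset$ for a proportion of curves which approaches $100\%$ as $g$ grows. See Theorems~\ref{thm:main} and~\ref{thm:fixed} for the precise statements.

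These results rest on one about number fields, which applies well beyond hyperelliptic curves. We compute the class group and generators of the unit group of any number field, with error probability as small as desired and with no hypothesis (Theorem~\ref{thm:units}). The bounds above on the running time hold for almost all defining polynomials of any degree. To our knowledge, no unconditional subexponential bound was known for typical fields of any degree greater than $2$.

In earlier analyses GRH serves to show that small primes generate the class group, and that smooth ideals are frequent and evenly spread among ideal classes. The main new ingredient here is an elementary comparison which replaces all of this (Lemma~\ref{lem:smooth}). By exchanging the large prime factors of an ideal for small ones, it bounds the proportion of smooth ideals from below in terms of the number of small prime ideals alone. It also shows that, if the small primes fail to generate the class group, then so many large primes witness the failure that a random search finds one. The number of small prime ideals can be counted by the algorithm, and for random $f$ we can estimate it.

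Two limitations should be stated. We prove nothing new about the conjecture that an obstruction always exists. And we do not obtain a subexponential bound for \emph{every} $f$, since that would require a lower bound for the number of small prime ideals in every number field. The algorithms have not been implemented, and we have not tried to optimize constants.

\subsection{Comparison with other methods}
The unconditional algorithms for class and unit groups of general number fields take time exponential in the size of the discriminant; see \cite[Section 5]{Lenstra}. Subexponential algorithms were given by Hafner and McCurley \cite{HM} for imaginary quadratic fields under GRH. Buchmann \cite{Buchmann} treated fixed degree, and Biasse and Fieker \cite{BF} growing degree, under GRH and further heuristic assumptions. The closest work to ours is that of de Boer, Pellet-Mary and Wesolowski \cite{BPW}, who remove the heuristic assumptions in all degrees but assume the Riemann hypothesis for Hecke $L$-functions. The exponents $1/2$ and $2/3$ in our bounds are the ones familiar from these papers.

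The outline of our method for producing units is Buchmann's, in the language of Arakelov divisors used by Schoof \cite{Schoof}. Taking a random element of a random ideal lattice in a box comes from \cite{BDPW,BPW}. That one can sometimes dispense with GRH when there are enough small split primes was discovered by Lenstra and Pomerance \cite{LP} in the context of factoring integers, where one is free to change the quadratic field. Our estimate for random polynomials uses a lemma of Konyagin \cite{Konyagin} in the manner of Breuillard and Varj\'u \cite{BV,BV2}.

The obstruction from $\Br(C)[2]$ is equivalent to two-cover descent \cite{BS}, whose global step is the same class and unit group computation. Bruin and Creutz \cite{BC} have recently made Brauer-Manin obstructions explicit for plane quartics; Remark~\ref{rmk:families} applies to number fields arising in such families. An effective form of Mordell's conjecture has been announced \cite{AAC}. It would decide the existence of rational points by exhaustive search, and we make no use of it.

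\subsection{Outline of the paper}
Section~\ref{sec:notation} fixes notation and lists the standard results we need. Section~\ref{sec:units} treats class and unit groups of arbitrary number fields. Section~\ref{sec:BM} gives a criterion for a list of Brauer classes to be complete, and Section~\ref{sec:algorithm} describes the algorithm for curves. In Section~\ref{sec:random} we bound the running times for almost all polynomials.

\section{Notation}\label{sec:notation}

Throughout, $f=a_nx^n+\dots+a_0\in\Z[x]$ with $n\ge2$ and $|a_i|\le H$. When $f$ is irreducible of degree $n$ we write $L=\Q(\theta)$ for the field generated by a root, $\calO$ for its ring of integers, $\Cl$ for its class group and $\N$ for the norm to $\Q$. For a finite set $T$ of prime ideals, $\calO_T^\times$ is the group of $T$-units. We write $P(z)$ for the number of prime ideals of norm at most $z$.

The letter $S$ denotes a finite set of places of $\Q$ containing $2$ and $\infty$. We put $\|S\|=2+\sum_{p\in S}\log p$, and $S_L$ is the set of all places of $L$ above $S$. Let $L(S,2)\subset L^\times/L^{\times2}$ be the group of classes with even valuation outside $S_L$. An element of $L^\times$ is given in \defi{compact form} if it is given as an unevaluated product $\alpha_0\alpha_1^2\alpha_2^4\cdots\alpha_m^{2^m}$. Its class modulo squares is then that of $\alpha_0$.

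Running times count bit operations, and expectations are over the random choices of the algorithm. Implied constants are absolute and effective unless $n$ is declared fixed. We use the following results.

\begin{enumerate}
\item[(A)] An integer $m\ge3$ can be factored in expected time $\exp(O(\sqrt{\log m\log\log m}))$ \cite{LP}. Given the factorization of $a_n\disc(f)$, one can compute $\calO$, do arithmetic with ideals and decompose rational primes in expected polynomial time \cite[Section 4]{Lenstra}. The same holds for computing square classes in completions of $L$; see \cite[Section 4.2]{Cohen}.
\item[(B)] For $2\le\beta\le n$, one can find in a rational lattice of rank $n$ a nonzero vector at most $\beta^{O(n/\beta)}$ times as long as the shortest, in time $\beta^{O(\beta)}$ times a polynomial in the input size \cite{Schnorr}.
\item[(C)] A nonzero algebraic integer of degree at most $b$ which is not a root of unity has logarithmic Mahler measure $\gg(\log 2b)^{-3}$ \cite{Dobrowolski}.
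\end{enumerate}

\section{A computable description of class and unit groups}\label{sec:units}

In this section $f$ is irreducible of degree $n$. Fix integers $z\ge2$ and $2\le\beta\le n$, write $P=P(z)$ and put
\begin{equation}\label{eq:E}
 M=n\log(nH)+\frac{n^2\log\beta}{\beta}\,,\qquad
 E=z\,\beta^\beta\left(M+\frac{Mz}{P+1}\right)^{M/\log z}.
\end{equation}
Note that $\log E\ge\log z+M\log M/\log z\ge2\sqrt{M\log M}$.

\begin{Theorem}\label{thm:units}
There is a probabilistic algorithm which, given $f,S,z,\beta$ and an integer $\kappa\ge1$, returns a finite set $T$ of prime ideals containing those above $S$, and a list of $T$-units in compact form together with their valuations. With probability at least $1-2^{-\kappa}$, the set $T$ generates $\Cl$ and the list generates $\calO_T^\times$. The expected running time is $(\kappa\|S\|E)^{O(1)}$.
\end{Theorem}

The proof occupies the rest of the section.

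\begin{Remark}\label{rmk:output}
Suppose the algorithm succeeds. Then $\Cl$ is the cokernel of the matrix of valuations, and kernels of its submatrices give generators, as power products, of the units and of the $S$-units. Every class in $L(S,2)$ is represented by a $T$-unit, so linear algebra over $\F_2$ gives generators of $L(S,2)$. It also gives a basis. Indeed, if $\ell\in L(S,2)$ is a square at all places in $T\cup S_L$, then $L(\sqrt\ell)/L$ is unramified and split at generators of $\Cl$, hence trivial.
\end{Remark}

\subsection{Short elements}
Number the archimedean places of $L$ as $w=0,\dots,r$, with local degrees $n_w$. Give $L\otimes\R=\prod L_w$ the norm $\max_w|x_w|$, and let $V=\{t\in\R^{r+1}:\sum t_w=0\}$. Let $G$ be the group, written additively, of pairs $d=(\fa,t)$ with $\fa$ a fractional ideal and $t\in V$. Its Haar measure is the product of the counting measure and $dt_1\cdots dt_r$. For $\alpha\in L^\times$ put
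\[
 \dv\alpha=((\alpha),\Log\alpha),\qquad (\Log\alpha)_w=n_w\log|\alpha_w|-\frac{n_w}{n}\log|\N\alpha|\,.
\]
The kernel of $\dv$ consists of the roots of unity; let $\omega$ be their number. Put $\Pic=G/\dv L^\times$. To $d=(\fa,t)$ we attach the lattice
\[
 \Lambda_d=u_d\,\fa\subset L\otimes\R,\qquad u_d=\bigl((\N\fa)^{-1/n}e^{-t_w/n_w}\bigr)_w\,.
\]
It is an $\calO$-module with the same covolume as $\calO$. The \defi{size} of $d$ is the number of bits of $\fa$ plus $\max|t_w|$. Real numbers are accessed through their binary digits.

\begin{Lemma}\label{lem:basis}
One can compute from $n,H,\beta$ an integer $R\ge2$ with $n\log R=O(M)$ such that every $\Lambda_d$ has a basis of vectors of norm at most $R/n^2$. Such a basis can be found in time $\beta^{O(\beta)}$ times a polynomial in $M$ and the size of $d$.
\end{Lemma}

\begin{proof}
The elements $\zeta_0=1$ and
\[
 \zeta_i=a_n\theta^i+\dots+a_{n-i+1}\theta=-(a_{n-i}+a_{n-i-1}\theta^{-1}+\dots+a_0\theta^{i-n})\qquad(1\le i<n)
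\]
are linearly independent algebraic integers. Using the first expression where $|\theta_w|\le1$ and the second elsewhere, we see that they have norm at most $nH$ in $L\otimes\R$. So $\calO$ has covolume $(nH)^{O(n)}$, and by Minkowski's theorem $\Lambda_d$ contains a nonzero vector of norm $(nH)^{O(1)}$. Applying (B) to a rational approximation of $\Lambda_d$ with polynomially many digits, we find a nonzero $v\in\Lambda_d$ of norm at most $\beta^{O(n/\beta)}(nH)^{O(1)}$. The vectors $v\zeta_i\in\Lambda_d$ are independent and satisfy a bound of the same shape. A Hermite normal form computation gives a basis of $\Lambda_d$ whose members are combinations of the $v\zeta_i$ with coefficients in $[-1,1]$.
\end{proof}

Put $X=R^n$, so that $\log X=O(M)$. Say that $\alpha\in L^\times$ is \defi{short for} $d=(\fa,t)$ if $\alpha\in\fa$ and $u_d\alpha$ has norm at most $R$. Let $\nu$ be the volume of the ball of radius $R$ divided by the covolume of $\calO$.

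\begin{Lemma}\label{lem:sample}
For every $d=(\fa,t)$ the number of elements short for $d$ lies between $\nu/3$ and $2\nu$. Choose a uniformly random point in the ball of radius $(1+\frac1{2n})R$, and round its coordinates with respect to a basis as in Lemma~\ref{lem:basis} to obtain $u_d\alpha$ with $\alpha\in\fa$. Then each short $\alpha$ is obtained with probability at least $1/(2\nu)$.
\end{Lemma}

\begin{proof}
The centered parallelepiped on the basis lies in the ball of radius $R/(2n)$, so $\nu\ge(2n)^n\ge16$. Its translates by the lattice points of norm at most $R$ cover the ball of radius $(1-\frac1{2n})R$ and lie in the ball of radius $(1+\frac1{2n})R$. Both claims follow, because $(1-\frac1{2n})^n\ge\frac12$, $(1+\frac1{2n})^n\le2$ and $\nu/2-1\ge\nu/3$.
\end{proof}

Let $\calK\subset G$ be the set of $(\fb,s)$ such that $\fb$ is integral and $s_w\le\frac{n_w}{n}\log(X/\N\fb)$ for all $w$. Taking logarithms in the definition shows that
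\begin{equation}\label{eq:short}
 \alpha\text{ is short for }d\quad\Longleftrightarrow\quad\dv\alpha-d\in\calK\,.
\end{equation}
The part of $\calK$ above $\fb$ is empty if $\N\fb>X$. Otherwise it is a simplex on which each coordinate varies by at most $\log X$. Its volume is $\psi(\N\fb)$, where
\[
 \psi(m)=\frac{(\log(X/m))^r}{r!}\quad(m\le X),\qquad \psi(m)=0\quad(m>X).
\]
All we need to know about $\psi$ is that it is nonincreasing. Define the \defi{mass} of a set of integral ideals to be the sum of $\psi(\N\fb)$ over it, and let $W$ be the mass of all integral ideals. There are at most $X^2\zeta_L(2)\le2^nX^2\le X^3$ ideals of norm at most $X$. Since every $d$ has a short element, $-\calK$ maps onto $\Pic$. In particular $\#\Cl\le X^3$.

\begin{Lemma}\label{lem:classes}
We have $\vol(\Pic)\le3\omega W/\nu$. The integral ideals whose class lies outside a given proper subgroup of $\Cl$ have mass at least $W/7$.
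\end{Lemma}

\begin{proof}
The fibers of $\Pic\to\Cl$ have equal volume. By~\eqref{eq:short}, the integral of the number of short elements over the fiber above a class is $\omega$ times the mass of the inverse class. Lemma~\ref{lem:sample} now gives the first claim, and shows that the masses of two classes differ by a factor of at most $6$. At least half of the classes lie outside a proper subgroup.
\end{proof}

\subsection{Smooth ideals}
Call an integral ideal \defi{smooth} if all its prime factors have norm at most $z$, and \defi{rough} if none does. Let $W_0$ be the mass of the smooth ideals, and put
\[
 u=\Bigl\lfloor\frac{\log X}{\log z}\Bigr\rfloor,\qquad\lambda=1+n\log_2X,\qquad Q=z\Bigl(1+\frac{\lambda^3z}{P+1}\Bigr)^u.
\]
Then $Q=E^{O(1)}$.

\begin{Lemma}\label{lem:smooth}
We have $W\le QW_0$. If $\fq$ is a prime with $\N\fq>z$, the ideals divisible by $\fq$ have mass at most $QW_0/\N\fq$.
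\end{Lemma}

\begin{proof}
Let $q=1$ for the first claim and $q=\N\fq$ for the second. Each ideal that contributes is uniquely $\fa\fc$, with $\fa$ smooth, $\fc$ rough, $q\mid\N\fc$ and $\N\fc\le X$. Fix $0\le k\le u$ and consider those with $z^k\le\N\fc<z^{k+1}$.

There are at most $z^{k+1}/q$ possible values of $\N\fc$. Each is divisible by at most $\lambda-1$ prime ideals, and $\fc$ has at most $k$ prime factors counted with multiplicity. So there are at most $\lambda^kz^{k+1}/q$ possible $\fc$, and the ideals under consideration have mass at most
\begin{equation}\label{eq:rough}
 \frac{\lambda^kz^{k+1}}{q}\sum_{\fa\text{ smooth}}\psi(z^k\N\fa)\,.
\end{equation}
Let $D_k$ be the set of products of at most $k$ primes of norm at most $z$. Then
\[
 \#D_k=\binom{P+k}{k}\ge\frac{(P+1)^k}{k!}\ge\Bigl(\frac{P+1}{\lambda}\Bigr)^k.
\]
For $\fd\in D_k$ we have $\psi(z^k\N\fa)\le\psi(\N(\fa\fd))$. An ideal of norm at most $X$ has at most $\lambda^k$ divisors in $D_k$. Therefore
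\[
 \#D_k\sum_{\fa\text{ smooth}}\psi(z^k\N\fa)\le\sum_{\fa\text{ smooth}}\ \sum_{\fd\in D_k}\psi(\N(\fa\fd))\le\lambda^kW_0\,.
\]
So~\eqref{eq:rough} is at most $(z/q)(\lambda^3z/(P+1))^kW_0$. The sum over $k$ is at most $QW_0/q$.
\end{proof}

\begin{Lemma}\label{lem:generate}
Let $\Cl'$ be a proper subgroup of $\Cl$ containing the classes of all primes of norm at most $z$. Then
\[
 \sum_{\N\fq\le X,\ [\fq]\notin\Cl'}\frac1{\N\fq}\ge\frac1{7Q}\,.
\]
\end{Lemma}

\begin{proof}
An ideal of norm at most $X$ with class outside $\Cl'$ is divisible by one of these primes, and they all have norm greater than $z$. By Lemmas~\ref{lem:classes} and~\ref{lem:smooth}, $W/7\le QW_0\sum1/\N\fq$. Finally $W_0\le W$.
\end{proof}

\subsection{Random units}
Let $T$ be a nonempty finite set of primes containing all those of norm at most $z$, and put $U=\calO_T^\times$. Let $G_T=\Z^T\times V\subset G$ consist of the pairs whose ideal is supported on $T$. For $d=(e,t)\in G_T$ put $|d|=\sum|e_\fp|+\max|t_w|$. Set $B_0=X^4$.

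\begin{Lemma}\label{lem:diameter}
Suppose $T$ generates $\Cl$, so that $\Pic=G_T/\dv U$. Then every class in $\Pic$ contains some $d\in G_T$ with $|d|\le B_0$, and $U$ is generated by elements $\eta$ with $|\dv\eta|\le3B_0$.
\end{Lemma}

\begin{proof}
Any $d\in G_T$ can be reached by a path $0=d_0,d_1,\dots,d_J=d$ whose steps have total length $|d|$, each of length $1$ except for a possibly shorter last step. Suppose $|d|$ is minimal in its class. If $i<j<J$ and the classes of $d_i$ and $d_j$ lie in the image of the same simplex of $-\calK$, then $d_j-d_i$ is equivalent to an element of length at most $\log X$. Minimality forces $j-i\le\log X$. There are at most $X^3$ simplices, so $|d|\le X^3(1+\log X)\le B_0$.

Now let $d\in\dv U$, and choose $c_i$ equivalent to $d_i$ with $|c_i|\le B_0$ and $c_0=c_J=0$. The successive differences of the $d_i-c_i$ lie in $\dv U$, have length at most $2B_0+1$ and add up to $d$.
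\end{proof}

The group $G_T$ has the $k=\#T+r$ coordinates $e_\fp$ and $t_1,\dots,t_r$. Let $B=2^m$ be the least power of $2$ exceeding $100kB_0$. Let $\Omega_j\subset G_T$ be the box in which every coordinate lies in $[jB_0,B-jB_0)$.

A \defi{trial} is the following procedure. Choose $d=(e,t)$ uniformly from $\Omega_0$, and put $d_j=(\lfloor e/2^j\rfloor,t/2^j)$ and $\gamma_{m+1}=1$. For $j=m,\dots,0$ in turn, apply Lemma~\ref{lem:basis} to
\[
 d_j'=d_j-2\dv\gamma_{j+1}\,.
\]
If $j>0$ let $\alpha_j\in L^\times$ correspond to a basis vector, and if $j=0$ choose $\alpha_0$ at random as in Lemma~\ref{lem:sample}. Put $\gamma_j=\alpha_j\gamma_{j+1}^2$. The trial returns $\gamma_0$, in compact form, if it is a $T$-unit. Otherwise it returns nothing.

For $j>0$ the element $\gamma_j$ is short for $d_j$, so $d_j-\dv\gamma_j\in-\calK$. Also $d_{j-1}-2d_j$ is a product of distinct primes of $T$. Hence every $d_j'$ has size polynomial in $M$ and the number of bits of $T$, and its real coordinates can be computed from $t$ and the $\alpha_i$ to any precision in polynomial time. The ideal $\gamma_0\prod\fp^{-e_\fp}$, if nonzero, is integral of norm at most $2^nX$, and trial division decides whether $\gamma_0\in U$. So the cost of a trial is $\beta^{O(\beta)}$ times a polynomial in $M$ and the number of bits of $T$, apart from the final rounding. We abandon the trial if this rounding is still undetermined at a precision chosen to make that event have probability less than $1/(100Q)$. The number of digits required is polynomial in the same quantities and $\log Q$.

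\begin{Lemma}\label{lem:trial}
Suppose $T$ generates $\Cl$, and let $U'$ be a proper subgroup of $U$. A trial returns an element of $U\smallsetminus U'$ with probability at least $1/(20Q)$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:diameter}, $\dv U$ has a fundamental domain in $G_T$ consisting of elements of length at most $B_0$. Its translates by the points of $\dv U\cap\Omega_4$ cover $\Omega_5$, and $\vol\Omega_5\ge0.9\vol\Omega_0$. So by Lemma~\ref{lem:classes} the number of $\alpha\in U$ with $\dv\alpha\in\Omega_4$ is at least
\[
 \frac{0.9\,\omega\vol\Omega_0}{\vol(\Pic)}\ge\frac{0.3\,\nu\vol\Omega_0}{W}\,.
\]
Choose $\eta\in U\smallsetminus U'$ with $|\dv\eta|\le3B_0$. One of $\alpha$ and $\eta\alpha$ lies outside $U'$. Hence at least $0.15\,\nu\vol\Omega_0/W$ elements $\alpha\in U\smallsetminus U'$ have $\dv\alpha\in\Omega_1$.

Let $\calK_0\subset G_T$ be the part of $\calK$ above the smooth ideals. It has volume $W_0$ and its elements have length at most $B_0$. For each of these $\alpha$ we therefore have $\dv\alpha-\calK_0\subset\Omega_0$, and $d$ falls in this set with probability $W_0/\vol\Omega_0$. When it does, $\alpha\gamma_1^{-2}$ is short for $d_0'$ by~\eqref{eq:short}, so $\gamma_0=\alpha$ with probability at least $1/(2\nu)$. Summing over $\alpha$ gives a probability of at least $0.075\,W_0/W$, which is at least $0.075/Q$ by Lemma~\ref{lem:smooth}. Abandoned trials cost at most $0.01/Q$.
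\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:units}]
As $\log|a_n\disc(f)|=O(M)$, we can use (A) to compute $\calO$ and all primes of norm at most $z$ in expected time $E^{O(1)}$. This gives $P$, and hence $Q$. Let $T$ consist at first of these primes and those above $S$.

We use the following consequence of the Chernoff bound twice. Suppose a random step enlarges a subgroup with probability at least $\varepsilon$ whenever that subgroup is proper, and that at most $c$ enlargements are possible. Then $O((c+\kappa)/\varepsilon)$ steps produce the whole group with probability at least $1-2^{-\kappa-1}$.

First choose an integer $0\le j\le\log_2X$ uniformly, and then an integer $q\in[2^j,2^{j+1})$ uniformly. If $q$ is a prime power, add all primes of norm $q$ to $T$. Each $q\le X$ is chosen with probability at least $1/(\lambda q)$ and is the norm of at most $n$ primes. By Lemma~\ref{lem:generate}, if $T$ does not yet generate $\Cl$, this step enlarges the subgroup it generates with probability at least $1/(7n\lambda Q)$. Since $\#\Cl\le X^3$, after $\kappa QM^{O(1)}$ steps $T$ generates $\Cl$ with probability at least $1-2^{-\kappa-1}$.

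Next run trials with this $T$. Every element returned satisfies $|\dv\gamma_0|\le3kB$. A nonzero vector of $\dv U\subset\R^k$ has length at least $n^{-O(1)}$: either it has a nonzero integer coordinate, or it comes from a unit and (C) applies. By Minkowski's theorem and Hadamard's inequality, a lattice of rank $j$ spanned by divisors of returned elements has covolume between $(nk)^{-O(j)}$ and $(kB)^{O(j)}$. An enlargement which preserves the rank at least halves the covolume or doubles the number of roots of unity. So at most $(k\log(nB))^{O(1)}$ enlargements are possible. By Lemma~\ref{lem:trial}, if $T$ generates $\Cl$ then $\kappa Q(kM)^{O(1)}$ trials give generators of $U$ with probability at least $1-2^{-\kappa-1}$.

The numbers of steps and of trials are computable in advance. They, and the number of bits of $T$, are $(\kappa\|S\|E)^{O(1)}$.
\end{proof}

\section{The Brauer-Manin obstruction for hyperelliptic curves}\label{sec:BM}

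Let $C/\Q$ be the smooth projective curve $y^2=f(x)$, with $f$ irreducible of degree $n=2g+2\ge6$. Call $S$ \defi{admissible} if it contains every prime which divides $a_n$ or whose square divides $\disc(f)$.

\subsection{The group $\Br_{\Upsilon,S}(C)$}
Let $\Gamma_S\subset L(S,2)$ be the subgroup of classes with square norm. Following \cite{CV}, each $\ell\in\Gamma_S$ gives a class $\calA_\ell=\Cor_{L/\Q}(\ell,x-\theta)\in\Br(C)[2]$. For a place $v$ of $\Q$ put $L_v=L\otimes\Q_v$. There is a locally constant map
\[
 \mu_v:C(\Q_v)\to L_v^\times/\Q_v^\times L_v^{\times2}
\]
which sends an affine point $(x,y)$ with $y\ne0$ to the class of $x-\theta$ \cite[Section 2]{BS}. Let $I_v$ be its image. When $C$ is locally soluble and $S$ is admissible, Creutz and Srivastava prove the following.
\begin{enumerate}
\item[(i)] The $\calA_\ell$ with $\ell\in\Gamma_S$ generate $\Br_{\Upsilon,S}(C)$ modulo constant classes \cite[Lemma 4.8 and its proof]{CS}.
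\item[(ii)] An adelic point $(P_v)$ is orthogonal to $\calA_\ell$ if and only if $\sum_{v\in S}(\ell,\mu_v(P_v))_v=0$, where $(\ ,\ )_v$ is the sum of the Hilbert symbols of the factors of $L_v$ \cite[Lemma 4.11]{CS}.
\item[(iii)] If $S$ contains every prime $p$ with $\sqrt p+1/\sqrt p\le2(2^{2g}(g-1)+1)$, then $C(\A_\Q)^{\Br(C)[2]}$ is empty if and only if $C(\A_\Q)^{\Br_{\Upsilon,S}(C)}$ is \cite[Theorem 4.4 and Remark 4.6]{CS}.
\end{enumerate}

\subsection{A stopping criterion}
Theorem~\ref{thm:units} leaves a small chance of error. For the purpose of computing obstructions it can be eliminated, because the following condition can be checked. Let $V_S=\prod_{w\in S_L}L_w^\times/L_w^{\times2}$.

\begin{Proposition}\label{prop:stop}
The image of $L(S,2)$ in $V_S$ has dimension $\#S_L$. If $S$ is admissible and $\Gamma\subset L(S,2)$ is a subgroup whose image has this dimension, then the classes $\calA_\ell$ with $\ell\in\Gamma\cap\Gamma_S$ cut out $C(\A_\Q)^{\Br_{\Upsilon,S}(C)}$.
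\end{Proposition}

\begin{proof}
Let $\Cl_S$ be the $S$-class group. The group $L(S,2)$ is an extension of $\Cl_S[2]$ by the $S$-units modulo squares, so it has dimension $\#S_L+\dim\Cl_S[2]$. The kernel of the map to $V_S$ classifies quadratic characters which are unramified everywhere and trivial at $S_L$. By class field theory it has dimension $\dim\Cl_S[2]$. This proves the first claim.

The norm of an element of $L(S,2)$ has even valuation outside $S$. It is therefore a square in $\Q$ if and only if it is a square at all places of $S$, and this depends only on the image in $V_S$. So $\Gamma\cap\Gamma_S$ and $\Gamma_S$ have the same image. The second claim follows from (i) and (ii), being trivial if $C(\A_\Q)=\emptyset$.
\end{proof}

\subsection{The local images}
The sets $I_v$ are computed in \cite[Section 4]{BS} by subdividing discs. As $S$ may contain primes as large as a power of $H$, we need to avoid running through all residues.

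\begin{Lemma}\label{lem:local}
For fixed $n$, the set $I_p$ can be computed in expected time polynomial in $\log(pH)$.
\end{Lemma}

\begin{proof}
Since $f(x)=a_n\N(x-\theta)$ and $\mu_p$ is locally constant, $I_p$ consists of those classes of $x-\theta$, with $x\in\Q_p$ and $f(x)\ne0$, whose norm lies in $a_n\Q_p^{\times2}$. As $x-\theta=-x\theta(x^{-1}-\theta^{-1})$, it suffices to list the square classes of $x-\theta$ for $x\in\Z_p$, and to do the same for $\theta^{-1}$.

Call a disc $a+p^j\Z_p$ active if some root of $f$ is within distance $|p^j/4|_p$ of $a$. On any other disc the square class of $x-\theta$ is constant. At each depth $j$ there are at most $4n$ active discs. Distinct roots are at distance at least $(2H)^{-O(1)}$. So at some depth $j=O(\log2H)$, each active disc is near only one root, which then lies in $\Z_p$, and the other components of $x-\theta$ have the same square classes there as at that root. Near the root the remaining component takes every class in $\Q_p^\times/\Q_p^{\times2}$. It therefore suffices to treat the $p$ subdiscs of each of $O(\log2H)$ active discs. If $p$ is bounded we treat them one at a time.

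For large $p$, write $x=a+p^jt$, and write each component of $x-\theta$ as a constant times a linear polynomial in $t$ which is integral and has nonzero reduction. Let $N_w\in\F_p[t]$ be the norm of this reduction. The at most $n$ residues at which some $N_w$ vanishes include those of the active subdiscs, and we treat them one at a time. At the other residues the square class is determined by the Legendre symbols of the $N_w(t)$. By Weil's bound for character sums, once $p$ is large in terms of $n$, the patterns of symbols that occur are exactly those compatible with all identities $\prod N_w^{e_w}=c\cdot(\text{square})$ in $\F_p[t]$, where $c\in\F_p^\times$. These are found by factoring the $N_w$.
\end{proof}

\section{The algorithm}\label{sec:algorithm}

\begin{Algorithm}\label{alg}
Let $C$ be as in Section~\ref{sec:BM}, let $S$ be admissible, and choose $z$ and $\beta$.
\begin{enumerate}
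\item\label{step1} Run the algorithm of Theorem~\ref{thm:units} with $\kappa=1$.
\item\label{step2} Compute generators of the group $\Gamma$ of square classes of products of the resulting $T$-units which have even valuation outside $S_L$.
\item\label{step3} If the image of $\Gamma$ in $V_S$ has dimension less than $\#S_L$, go back to~\eqref{step1}.
\item\label{step4} Return small representatives $\ell_1,\dots,\ell_s$ of elements of $\Gamma\cap\Gamma_S$ which map to a basis of its image in $V_S$.
\end{enumerate}
\end{Algorithm}

\begin{Proposition}\label{prop:alg}
The classes $\calA_{\ell_1},\dots,\calA_{\ell_s}$ returned by Algorithm~\ref{alg} always cut out $C(\A_\Q)^{\Br_{\Upsilon,S}(C)}$. We have $s\le\#S_L$, and the $\ell_i$ have size polynomial in $n$, $\log H$ and $\|S\|$. The expected running time is $(\|S\|E)^{O(1)}$.
\end{Proposition}

\begin{proof}
Whether or not Step~\eqref{step1} succeeds, $\Gamma$ is a subgroup of $L(S,2)$. So the output is correct by Proposition~\ref{prop:stop}. If Step~\eqref{step1} succeeds then $\Gamma=L(S,2)$ by Remark~\ref{rmk:output}, and the test in Step~\eqref{step3} is passed. The expected number of rounds is thus at most $2$.

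In Step~\eqref{step2} we keep only the factor $\alpha_0$ of each compact form, so all products can be multiplied out. Steps~\eqref{step2}--\eqref{step4} are then linear algebra over $\F_2$, since the norm condition can be read off in $V_S$. To make a representative $\ell$ small, write $(\ell)=\fb\fc^2$ with $\fb$ squarefree, integral and supported above $S$. The ideal $\fc$ is known from the ideals met in the trials. Use Lemma~\ref{lem:basis} to find $\gamma$ short for $(\fc^{-1},-\frac12\Log\ell)$. Then $\ell\gamma^2$ is an algebraic integer whose conjugates have absolute value at most $R^2(\N\fb)^{1/n}\le R^2\prod_{p\in S}p$.
\end{proof}

The output is what \cite[Algorithm 5.1]{CS} requires as its input. In fixed genus the cost of that algorithm can be bounded too.

\begin{Proposition}\label{prop:decide}
Fix $g\ge2$, and let $\rho$ be the number of primes dividing $a_n\disc(f)$. There is a probabilistic algorithm, always correct, which decides whether $C(\A_\Q)^{\Br(C)[2]}=\emptyset$ in expected time $(2^\rho E)^{O(1)}$.
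\end{Proposition}

\begin{proof}
Let $S$ consist of $2$, $\infty$, the primes dividing $a_n\disc(f)$ and the primes in (iii). Compute $I_v$ for $v\in S$, using Lemma~\ref{lem:local} at the finite places and the real roots of $f$ at $\infty$. Outside $S$ the curve has local points by the Weil bound. If some $I_v$ is empty we are done. Otherwise run Algorithm~\ref{alg}, and test the condition in (ii) for $\ell_1,\dots,\ell_s$ on each of the $2^{O(\rho+1)}$ elements of $\prod_{v\in S}I_v$. By (iii), there is an obstruction exactly when no element passes.
\end{proof}

\section{Random curves and fields}\label{sec:random}

Let $\calP(n,H)$ be the set of the $(2H+1)^{n+1}$ polynomials $\sum_{i=0}^na_ix^i\in\Z[x]$ with $|a_i|\le H$. Here $n\ge2$ and $H\ge1$ are integers.

\begin{Theorem}\label{thm:main}
There are exceptional subsets of the $\calP(n,H)$, whose proportion tends to $0$ as $n+H\to\infty$, such that the following holds for every irreducible $f\in\calP(n,H)$ of degree $n$ which is not exceptional.
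\begin{enumerate}
\item The class group of $L$, generators of its $S$-unit group and a basis of $L(S,2)$ can be computed with error probability at most $2^{-\kappa}$, in expected time polynomial in $\kappa$, $\|S\|$ and the quantity~\eqref{eq:time}.
\item If $n=2g+2\ge6$ and $S$ is admissible, then Brauer classes which cut out $C(\A_\Q)^{\Br_{\Upsilon,S}(C)}$ can be computed with no possibility of error, in expected time polynomial in $\|S\|$ and~\eqref{eq:time}.
\end{enumerate}
For fixed $n$ and $H\to\infty$, the same holds with $\exp(\sqrt{\log H\log\log H})$ in place of~\eqref{eq:time}. For exceptional $f$ the algorithms have the same guarantees of correctness, and only the bounds on the running time are lost.
\end{Theorem}

Irreducible polynomials of degree $n$ make up a proportion of $\calP(n,H)$ bounded away from $0$, both for fixed $n$ and large $H$, by Hilbert's irreducibility theorem, and for fixed $H$ and large $n$, by \cite{BKK}. In both regimes the theorem therefore applies to almost all curves in the sets sampled in \cite[Section 6.3]{CS}.

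\begin{Theorem}\label{thm:fixed}
Fix $g\ge2$. There is a probabilistic algorithm, always correct, which decides whether $C(\A_\Q)^{\Br(C)[2]}=\emptyset$ for $f$ irreducible of degree $2g+2$. For a proportion of $f\in\calP(2g+2,H)$ tending to $1$ as $H\to\infty$, its expected running time is $\exp(O(\sqrt{\log H\log\log H}))$.
\end{Theorem}

Both theorems will be deduced at the end of the section from the following estimate.

\begin{Proposition}\label{prop:primes}
Let $z$ be sufficiently large, with $n^2\log(nH)\le\sqrt z$. Suppose that $H\ge z^3$ or that $n\ge(\log z)(\log\log z)^9$. Then outside a subset of $\calP(n,H)$ of proportion $O(1/\log z)$, every irreducible $f$ of degree $n$ satisfies $P(z)\ge z/(10\log z)$.
\end{Proposition}

\subsection{Roots modulo primes}
When $H$ is small the coefficients of $f$ are far from equidistributed modulo the primes in question. We then use the next lemma, which is essentially due to Konyagin \cite{Konyagin}; see also \cite{BV}. We include a proof of the version we need. Write $\langle t\rangle$ for the distance from $t$ to $\Z$.

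\begin{Lemma}\label{lem:konyagin}
Let $b$ be a sufficiently large integer, $K=\lceil(\log b)^5\rceil$ and $J=(2K+3)b$. Let $m<2^{b-1}$ be odd and squarefree, and let $x\in(\Z/m)^\times$ have order greater than $2b^2$ modulo each prime factor of $m$. Then for every nonzero $\xi\in\Z/m$,
\[
 \sum_{j=0}^{J-1}\langle\xi x^j/m\rangle^2>\frac1{2\log4J}\,.
\]
\end{Lemma}

\begin{proof}
Suppose not, and let $s_j\in(-\frac12,\frac12]$ represent $\xi x^j/m$. No $s_j$ is zero. Fix $1\le k\le2K$. By Hoeffding's inequality, for each $0\le j<J-k(b-1)$ the proportion of $\varepsilon\in\{\pm1\}^b$ with $|\sum_{i<b}\varepsilon_is_{j+ki}|\ge1$ is at most $1/(2J)$. So at least $2^{b-1}>m$ sign vectors make all these sums less than $1$ in absolute value. Two of them give the same value of $\sum\varepsilon_ix^{ki}$ modulo $m$. Half their difference is the coefficient vector of a nonzero polynomial $g_k(Y)=\sum_{i<b}c_iY^i$ with $c_i\in\{0,\pm1\}$. The numbers $\sum c_is_{j+ki}$ are integers of absolute value less than $1$, so
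\begin{equation}\label{eq:recurrence}
 \sum_{i<b}c_is_{j+ki}=0\qquad(0\le j<J-k(b-1)).
\end{equation}

Let $Y$ act on sequences by the shift. Taking $k=1$, we see that $(s_j)_{b\le j\le J-b}$ extends to a nonzero rational sequence $s'$ indexed by $\Z$ and killed by $g_1$. Its minimal polynomial $h$ is monic and integral, with $h(0)\ne0$ and $1\le\deg h<b$. For each $k\le2K$, the sequence $g_k(Y^k)s'$ is killed by $h$ and vanishes for $b\le j<2b$ by~\eqref{eq:recurrence}. It is therefore zero, and $h$ divides $g_k(Y^k)$.

Let $\alpha$ be a root of $h$. If $k$ is an odd prime and $\Q(\alpha^k)\ne\Q(\alpha)$, then either $Y^k-\alpha^k$ is irreducible over $\Q(\alpha^k)$ and $k$ divides $\deg\alpha$, or $\Q(\alpha)$ contains a primitive $k$th root of unity. This excludes at most $2\log_2b$ primes, so some prime $k\in[K,2K]$ has $\Q(\alpha^k)=\Q(\alpha)$. The Mahler measure of $\alpha^k$ is then the $k$th power of that of $\alpha$. It is at most $b$, because $g_k(\alpha^k)=0$. So $\alpha$ has logarithmic Mahler measure at most $(\log b)^{-4}$, and by (C) it is a root of unity. Its order is at most $2b^2$, as its degree is less than $b$.

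Finally $hs'=0$ gives $\xi x^bh(x)\equiv0\pmod m$. Some prime $p\mid m$ does not divide $\xi$, and so divides $h(x)$. Then $x$ has order at most $2b^2$ modulo $p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:primes}]
Choose $f\in\calP(n,H)$ uniformly, and put $b=\lceil2\log_2z\rceil+2$. For a prime $p\in(z/2,z]$, let $X_p\subset\F_p^\times$ be the set of elements of order greater than $2b^2$, so that $\#X_p=p+O(b^4)$. Let $r_p$ be the number of zeros of $f$ in $X_p$. We claim that, if $m$ is one such prime or a product of two distinct ones,
\begin{equation}\label{eq:moments}
 \EE\prod_{p\mid m}r_p=1+O(1/\log z)\,.
\end{equation}
The left side is the sum of $\Prob(f(x)\equiv0\bmod m)$ over $x\in\prod_{p\mid m}X_p\subset\Z/m$. If $H\ge z^3$, varying $a_0$ alone shows that each term is $1/m+O(z^{-3})$, which gives~\eqref{eq:moments}.

Suppose instead that $n\ge(\log z)(\log\log z)^9$. Let $\phi(t)=\EE e^{2\pi ia_0t}$. Grouping consecutive values of $a_0$ in pairs gives
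\[
 |\phi(t)|\le\frac{2H|\cos\pi t|+1}{2H+1}\le e^{-2\langle t\rangle^2}.
\]
We have
\[
 \Prob(f(x)\equiv0\bmod m)=\frac1m\sum_{\xi\in\Z/m}\ \prod_{j=0}^n\phi(\xi x^j/m)\,.
\]
For $\xi\ne0$, apply Lemma~\ref{lem:konyagin} to successive blocks of $J$ indices. It shows that the product over $2b\le j\le n$ has absolute value at most
\[
 \delta=\exp\Bigl(-\frac{\lfloor(n+1-2b)/J\rfloor}{\log4J}\Bigr)\le\exp\bigl(-(\log\log z)^2\bigr).
\]
Multiplication by $x^b$ permutes $\Z/m$, so the Cauchy-Schwarz inequality gives
\[
 \frac1m\sum_\xi\prod_{j<2b}|\phi(\xi x^j/m)|\le\frac1m\sum_\xi\prod_{j<b}|\phi(\xi x^j/m)|^2=\Prob(F(x)\equiv0\bmod m),
\]
where $F$ is the difference of two independent uniform elements of $\calP(b-1,H)$. If $F$ is nonzero modulo each prime factor of $m$, it has at most $b^2$ zeros modulo $m$. This condition fails with probability at most $2\cdot2^{-b}<1/m$. So after summing over $x$, the terms with $\xi\ne0$ contribute at most $(b^2+1)\delta$. The terms with $\xi=0$ contribute $1+O(b^4/z)$. This proves~\eqref{eq:moments}.

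In both cases $f\equiv0\bmod p$ with probability $O(z^{-3})$, and otherwise $r_p\le n$. Hence $\EE r_p^2=O(n)$. Let $\Pi\sim z/(2\log z)$ be the number of primes in $(z/2,z]$. By~\eqref{eq:moments}, $\sum_pr_p$ has mean $\Pi(1+O(1/\log z))$ and variance $O(\Pi^2/\log z+n\Pi)$. By Chebyshev's inequality, outside a set of proportion $O(1/\log z)$ we have $\sum r_p\ge\Pi/2$, and also $r_p\le n$ for all $p$.

Let such an $f$ be irreducible of degree $n$. The primes dividing $a_n\disc(f)$ contribute $O(n^2\log(nH))=O(\sqrt z)$ to $\sum r_p$. For any other $p$, distinct zeros of $f$ modulo $p$ give distinct prime ideals of norm $p$. Thus $P(z)\ge\Pi/2-O(\sqrt z)\ge z/(10\log z)$.
\end{proof}

\subsection{Running times}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:units}, Remark~\ref{rmk:output} and Proposition~\ref{prop:alg}, it suffices to choose $z$ and $\beta$ in terms of $n$ and $H$, and to bound $E$. If $P(z)\ge z/(10\log z)$, then~\eqref{eq:E} gives
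\begin{equation}\label{eq:logE}
 \log E\ll\log z+\beta\log\beta+\frac{M\log(M\log 2z)}{\log z}\,.
\end{equation}

We may assume that $\sigma=n^{4/3}+n\log H$ is large. Take
\[
 \beta=\lceil n^{2/3}\rceil,\qquad z=\bigl\lceil\exp\bigl(\sigma^{1/2}(\log\sigma)^{-10}\bigr)\bigr\rceil.
\]
Then $M\ll\sigma\log\sigma$, and the right side of~\eqref{eq:logE} is $O(\sigma^{1/2}(\log\sigma)^{12})$. It remains to check the hypotheses of Proposition~\ref{prop:primes}. The first is clear, since $z$ exceeds any fixed power of $\sigma$. If $H<z^3$, then
\[
 \sigma\le n^{4/3}+3n\log z\le n^2+\tfrac12n\sigma^{1/2},
\]
and hence $n\ge\sigma^{1/2}/2\ge(\log z)(\log\log z)^9$.

For fixed $n$ take instead $\beta=2$ and $z=\lceil\exp\sqrt{\log H\log\log H}\rceil$. Then $M\ll\log H$ and $H\ge z^3$ for large $H$. So Proposition~\ref{prop:primes} applies, and~\eqref{eq:logE} is $O(\sqrt{\log H\log\log H})$.
\end{proof}

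\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Almost all $f$ are irreducible of degree $n$, and we have just bounded $E$ for almost all of these. By Proposition~\ref{prop:decide} it remains to bound $\rho$. At most $O(1)$ primes greater than $H$ divide the nonzero integer $a_n\disc(f)$. As a polynomial in the $a_i$, $a_n\disc(f)$ is nonzero modulo every prime, so a prime $p\le H$ divides it for a proportion $O(1/p)$ of all $f$. The mean of $\rho$ is therefore $O(\log\log H)$, and $\rho\le\sqrt{\log H}$ for almost all $f$.
\end{proof}

\begin{Remark}
If the Dedekind zeta function of $L$ satisfies the Riemann hypothesis, then $P(z)=\operatorname{li}(z)+O(n\sqrt z\log(nHz))$ by \cite{LO}. For large $\sigma$ the inequality $P(z)\ge z/(10\log z)$ then holds for our choices of $z$. So the bounds of Theorem~\ref{thm:main} hold for every such field, with no assumption on any other $L$-function.
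\end{Remark}

\begin{Remark}\label{rmk:families}
The bound for fixed degree holds in any algebraic family of number fields. Let $F\in\Z[t_1,\dots,t_k,x]$ be irreducible of degree at least $2$ in $x$, and let $t\in\Z^k$ have entries bounded by $H$. Let $r_p$ count the zeros of $F(t,x)$ modulo $p$, with $r_p=0$ if $p$ divides the leading coefficient or the discriminant. By the Lang-Weil estimate, $r_p$ has mean at least $1/2$ over $t\bmod p$ for every large $p$ which splits completely in the field of definition of a geometric component of $F=0$. For $p\le z=\exp\sqrt{\log H\log\log H}$ the $r_p$ are bounded, and pairwise independent up to an error $O(z^2/H)$. Chebyshev's inequality gives $P(z)\gg_F z/\log z$ for almost all $t$, and Theorem~\ref{thm:units} applies as before.
\end{Remark}

\end{document}
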